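\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Inn}{\mathsf{Inn}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ce}{\mathbf{C}}
\newcommand{\Al}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ga}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Edge-primitive graphs and $2$-arcs]{On edge-primitive graphs and their orbits of $2$-arcs}
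\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu proved that a finite $2$-arc-transitive edge-primitive graph of valency at least $3$ is complete bipartite or has almost simple automorphism group. We drop the $2$-arc-transitivity and show that the graphs for which this conclusion fails all come from three constructions. The graphs given by one of them, of twisted wreath type, had been thought not to exist. We deduce that if the group has socle $T^k$, with $T$ simple, and has $t$ orbits on $2$-arcs, then $k\le t$, except for the twisted wreath type, where $t\ge 3$ and $9k\le t^2|\Aut(T)|$. These bounds are attained, and the case $t=1$ is Lu's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite, and graphs are finite, simple and undirected.

\vskip 5pt

Let $\Ga=(V,E)$ be a graph and $G\le\Aut\Ga$. We call $\Ga$ {\em $G$-edge-primitive} if $G$ is primitive on $E$, and {\em edge-primitive} if this holds for $G=\Aut\Ga$. A {\em $2$-arc} is a triple $(u,v,w)$ with $u,w$ distinct members of the neighborhood $\Ga(v)$ of $v$. If $G$ is transitive on the $2$-arcs then $\Ga$ is {\em $(G,2)$-arc-transitive}. The group induced by the stabilizer $G_v$ on $\Ga(v)$ is denoted by $G_v^{\Ga(v)}$. A transitive group is {\em semiprimitive} if each of its normal subgroups is transitive or semiregular; all primitive and quasiprimitive groups are semiprimitive. We use the usual names HA, HS, HC, AS, PA, SD, CD and TW for the O'Nan-Scott types of primitive groups.

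\vskip 5pt

Weiss \cite{Weiss} determined the cubic edge-primitive graphs, and valencies $4$ and $5$ were settled in \cite{4val,5val}. The general theory was begun by Giudici and Li \cite{GL}, who compared the O'Nan-Scott types of $G$ on $E$ and on $V$. Li and Zhang \cite{LZ} listed the $4$-arc-transitive examples. Lu \cite{Lu} then proved that if $\Ga$ is $G$-edge-primitive and $(G,2)$-arc-transitive of valency $d\ge3$, then $G$ is almost simple unless $\Ga$ is the complete bipartite graph $\K_{d,d}$. His theorem underlies the later work of Han, Liao and Lu \cite{HLL} on soluble edge-stabilizers and of Giudici and King \cite{GK} on $3$-arc-transitive graphs, both of which concern almost simple groups.

\vskip 5pt

Here we determine what becomes of Lu's theorem when nothing is assumed about $2$-arcs. Three families of graphs appear; they are constructed in Section \ref{constructions}. The {\em power} $\Sigma^k$ of a bipartite graph $\Sigma$ with halves $U$ and $W$ has halves $U^k$ and $W^k$, with adjacency required in every coordinate. The {\em diagonal graph} $\Diag(T,\Lambda)$ is built from a simple group $T$ and a bipartite graph $\Lambda$. The {\em twisted graphs} are certain coset graphs of twisted wreath products. Following \cite{GL}, we call a graph $\widetilde\Ga$ a {\em $G$-spread} of $\Ga$ if $G$ acts on both graphs and some $G$-equivariant homomorphism $\widetilde\Ga\to\Ga$ is bijective on edges.

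\begin{theorem}\label{structure}
Let $\Ga=(V,E)$ be a $G$-edge-primitive $d$-regular graph with $d\ge3$ and $\Ga\not\cong\K_{d,d}$. Then $\soc(G)\cong T^k$ for a nonabelian simple group $T$. Either $G$ is almost simple, or $k\ge 2$ and one of the following holds.
\begin{enumerate}
\item[(1)] $G$ has type {\rm PA} on $E$, and $\Sigma^k$ is a $G$-spread of $\Ga$, where $\Sigma$ is a bipartite graph of valency $m\ge3$, other than $\K_{m,m}$, which is $H$-edge-primitive for an almost simple group $H$ with socle $T$. Further, $m^k$ divides $d$, and $\Ga\cong\Sigma^k$ if $G_v^{\Ga(v)}$ is semiprimitive.
\item[(2)] $G$ has type {\rm SD} or {\rm CD} on $E$, and $\Ga\cong\Diag(T,\Lambda)^\ell$, where $\ell\ge1$ and $\Lambda$ is an edge-primitive bipartite graph of order $2n$ and valency $b\ge3$. Further, $k=\ell nb$ and $d=|T|^{\ell(n-1)}$.
\item[(3)] $G$ has type {\rm TW} on $E$, and $\Ga$ is a twisted graph of $G$. Further, $d=|T|^a$ or $2|T|^a$ for a divisor $a\le k/3$ of $k$.
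\end{enumerate}
Conversely, all such graphs $\Sigma^k$ and $\Diag(T,\Lambda)^\ell$, and all twisted graphs, are edge-primitive; none of them is complete bipartite or has almost simple automorphism group. Each of the three cases occurs.
\end{theorem}

This leads to a quantitative form of Lu's theorem.

\begin{theorem}\label{orbits}
Let $\Ga$, $G$, $T$ and $k$ be as in Theorem \ref{structure}, and let $t$ be the number of $G$-orbits on the $2$-arcs of $\Ga$.
\begin{enumerate}
\item[(1)] If $G$ is not of type {\rm TW} on $E$, then $k\le t$. If moreover $k=t\ge2$, then $\Ga\cong\Sigma^k$, where $\Sigma$ is as in Theorem \ref{structure}\,{\rm(1)} and is $(H,2)$-arc-transitive.
\item[(2)] If $G$ is of type {\rm TW} on $E$, then $t\ge3$ and $9k\le t^2|\Aut(T)|$.
\end{enumerate}
\end{theorem}

It also gives Lu's conclusion under hypotheses that put no bound on $t$.

\begin{corollary}\label{criteria}
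Let $\Ga$ and $G$ be as in Theorem \ref{structure}, and let $v\in V$. Then $G$ is almost simple in each of the following cases:
\begin{enumerate}
\item[(1)] $G_v^{\Ga(v)}$ is almost simple (not necessarily primitive);
\item[(2)] $G_v^{\Ga(v)}$ is an affine primitive group whose point-stabilizer is a primitive linear group over the prime field;
\item[(3)] $G_v^{\Ga(v)}$ is semiprimitive, and $d$ is neither a proper power nor the order of a nonabelian simple group;
\item[(4)] $d$ has no divisor $m^2$ with $m\ge3$, and neither $d$ nor $d/2$ is the order of a nonabelian simple group; for instance, $d$ is square-free.
\end{enumerate}
\end{corollary}

\noindent{\bf Remarks on the main results.}

(1) For $t=1$, Theorem \ref{orbits} is Lu's theorem. For $t=2$ it says that $G$ is almost simple or $\Ga$ is the square of a $2$-arc-transitive edge-primitive graph. All three inequalities in Theorem \ref{orbits} are attained with $G=\Aut\Ga$, the first for every $k$; see Examples \ref{plane} and \ref{TW1}.

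(2) Parts (1) and (2) of Theorem \ref{structure} refine results of Giudici and Li \cite{GL}. They constructed examples of types PA, SD and CD, showed that examples of type PA depend on examples of type AS, and described the vertex-biprimitive examples of types SD and CD. We claim no novelty for the idea of the first two constructions.

(3) Part (3) of Theorem \ref{structure} corrects the literature. According to \cite{GL}, type TW occurs only for complete bipartite graphs. Example \ref{TW1} shows that this is not so. It is a counterexample to \cite[Theorem 1.2]{GL}, and also to \cite[Corollary 3.2]{Lu}, which is deduced from \cite{GL} and used in the proof of Lu's theorem. (We follow the numbering of the arXiv versions.) Our arguments use neither statement, so they also confirm that Lu's theorem stands.

(4) Corollary \ref{criteria}\,(4) extends the result for prime valency in \cite[Corollary 3.8]{Lu}. Valencies $9$, $60$ and $120$ show that none of its three conditions can be omitted. By Corollary \ref{types}, AS is the only O'Nan-Scott type of $G_v^{\Ga(v)}$ that forces $G$ to be almost simple. We do not attempt to classify the graphs with $G$ almost simple.

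\vskip 20pt

\section{Preliminaries}\label{pre}

Groups act on the right. The letter $T$ always denotes a nonabelian simple group, identified with $\Inn(T)$ when convenient. Recall that $|T|$ is even and has at least three prime divisors. By Burnside's transfer theorem and the Brauer-Suzuki theorem \cite{BS}, a Sylow $2$-subgroup of $T$ is neither cyclic nor generalized quaternion, so $T$ has a subgroup $\mathbb{Z}_2^2$.

\subsection{Primitive groups}
Let $G$ act on a set $\Omega$ with $|\Omega|>1$, and let $\alpha\in\Omega$. If $N$ is a transitive normal subgroup, then $G=NG_\alpha$, and $X\mapsto XG_\alpha$ is a bijection from the $G_\alpha$-invariant subgroups between $N_\alpha$ and $N$ to the subgroups of $G$ containing $G_\alpha$. This gives the following criterion.

\begin{lemma}\label{criterion}
Let $N\unlhd G$ be transitive. Then $G$ is primitive if and only if no $G_\alpha$-invariant subgroup lies strictly between $N_\alpha$ and $N$.
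\end{lemma}

Let $M=T_1\times\cdots\times T_k$ with $T_i\cong T$, let $I=\{1,\ldots,k\}$, and let $\pi_i:M\to T_i$ be the projections. A subgroup $X$ is {\em subdirect} if $\pi_i(X)=T_i$ for all $i$. By a {\em strip} we mean a subgroup $D\cong T$ of $M$; its {\em support} is $\{i\mid \pi_i(D)\ne1\}$. Scott's lemma \cite[p.~328]{Scott} says that a subdirect subgroup is a direct product of strips whose supports partition $I$. As $T$ has trivial center, it follows that subdirect subgroups are self-normalizing in $M$.

If $M$ is written as the group $T^I$ of functions $I\to T$, and $\cP$ is a partition of $I$, then $M(\cP)$ denotes the group of functions that are constant on each class of $\cP$.

\begin{lemma}\label{partitions}
The subgroups of $T^I$ containing $M(\cC)$ are the groups $M(\cP)$ with $\cP$ a refinement of $\cC$.
\end{lemma}
\begin{proof}
A subgroup $X\ge M(\cC)$ is subdirect. Let $\cP$ consist of the supports of its strips. For $i,j$ in one class of $\cP$ there is $\gamma\in\Aut(T)$ with $f(j)=f(i)^\gamma$ for all $f\in X$. Taking $f\in M(\cC)$, we see that $i,j$ lie in one class of $\cC$ and $\gamma=1$.
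\end{proof}

We need the following part of the O'Nan-Scott Theorem, see \cite{LPS}.

\begin{theorem}\label{ONS}
Let $G$ be a primitive permutation group with a unique minimal normal subgroup $M=T_1\times\cdots\times T_k$, where $T_i\cong T$ and $k\ge2$. Then one of the following holds:
\begin{enumerate}
\item[(1)] (type {\rm PA}) $M_\alpha=R_1\times\cdots\times R_k$ with $1<R_i<T_i$;
\item[(2)] (type {\rm SD} or {\rm CD}) $M_\alpha$ is subdirect;
\item[(3)] (type {\rm TW}) $M_\alpha=1$, and the group induced by $\N_{G_\alpha}(T_1)$ on $T_1$ contains $\Inn(T_1)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{PA-group}
In case {\rm(1)} of Theorem \ref{ONS}, no $\N_{G_\alpha}(T_i)$-invariant subgroup lies strictly between $R_i$ and $T_i$. In particular, $\N_{T_i}(R_i)=R_i$ and $|R_i|>2$.
\end{lemma}
\begin{proof}
Such a subgroup would have exactly one $G_\alpha$-conjugate in each $T_j$, and the product of these conjugates would violate Lemma \ref{criterion}. Since $T_i$ is simple, $\N_{T_i}(R_i)=R_i$. A self-normalizing subgroup of order $2$ is a Sylow subgroup, whereas $4$ divides $|T|$.
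\end{proof}

The next result \cite[Theorem 1.4]{BP} is used only to pass from $G$ to the full automorphism group of a graph.

\begin{theorem}\label{BP}
If an almost simple primitive permutation group on $\Omega$ has a transitive subgroup $T^k$ with $k\ge2$, then it contains the alternating group on $\Omega$.
\end{theorem}

\subsection{Edge-primitive graphs}
Let $\Ga=(V,E)$ be a $G$-edge-primitive $d$-regular graph with $d\ge3$, and let $e=\{u,v\}\in E$. Then $G$ is faithful on $E$. The edge sets of the components are blocks, so $\Ga$ is connected. Since $G_{uv}\le G_v<G$ and $G_v$ has at most two orbits on $\Ga(v)$, the equality $G_e=G_{uv}$ would force $G_u=G_{uv}=G_v$ for every edge, and so $d\le 2$. Hence $|G_e:G_{uv}|=2$ and $G$ is arc-transitive, as in \cite[Lemma 3.4]{GL}. For part (1) of the next lemma, compare \cite[Lemma 3.1]{Lu}.

\begin{lemma}\label{normal}
Let $1\ne N\unlhd G$.
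\begin{enumerate}
\item[(1)] $N_{uv}<N_v<N$.
\item[(2)] If $N=N_uN_v$ or $\Ce_G(N)\ne1$, then $\Ga\cong\K_{d,d}$.
\item[(3)] If $N\cong T^k$ with $k\ge2$, then $\Aut\Ga$ is not almost simple.
\end{enumerate}
In particular, if $\Ga\not\cong\K_{d,d}$ then $\soc(G)$ is a nonabelian minimal normal subgroup of $G$ with trivial centralizer.
\end{lemma}
\begin{proof}
(1) As $N$ is transitive on $E$, we have $N_v\ne N$, and $N_v$ has at most two orbits on $\Ga(v)$. These have equal length because $N_v\unlhd G_v$. So $|N_v:N_{uv}|\ge d/2>1$.

(2) If $N=N_uN_v$ then $v^N=v^{N_u}\subseteq\Ga(u)$. Thus $u\notin v^N$, the orbits $u^N$ and $v^N$ are the halves of a bipartition, and $\Ga\cong\K_{d,d}$.

Suppose that $C=\Ce_G(N)\ne1$. By (1), $C_v\ne1$. Since $C_v$ fixes $v^N$ pointwise, $N$ is intransitive on $V$. Likewise $C$ is intransitive. So $\Ga$ is bipartite, and its halves are the orbits of both $N$ and $C$. Now $N_v$ fixes $v^C=v^N$ pointwise, whence $N_v\unlhd N$. By connectedness, $N=\langle N_u,N_v\rangle=N_uN_v$.

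(3) Some pairs of edges meet and some do not, so $\Aut\Ga$ is not $2$-transitive on $E$. Apply Theorem \ref{BP}.
\end{proof}

We use two standard kinds of coset graph. For $A,B\le X$, let $\Bi(X,A,B)$ be the bipartite graph whose halves are the sets of right cosets of $A$ and of $B$, with edges $\{Ay,By\}$ for $y\in X$. It is complete bipartite exactly when $X=AB$, and $\Bi(X,A,B)^k\cong\Bi(X^k,A^k,B^k)$. A connected $X$-edge-transitive graph having an edge $\{u,v\}$ with $u\notin v^X$ is isomorphic to $\Bi(X,X_v,X_u)$.

For $L,K\le X$ with $|K:K\cap L|=2$, take $x\in K\setminus L$, and let $\Cos(X,L,K)$ be the graph on the right cosets of $L$ with edges $\{Ly,Lxy\}$ for $y\in X$. Thus $\Ga\cong\Cos(G,G_v,G_e)$. The following is a form of \cite[Proposition 2.5]{GL}.

\begin{lemma}\label{coset}
Let $K$ be a core-free maximal subgroup of $X$, let $|K:K^+|=2$, and let $K^+\le L\le X$ with $|L:K^+|\ge3$ and $|X:L|\ge3$. Then $\Cos(X,L,K)$ is $X$-edge-primitive of valency $|L:K^+|$, with edge-stabilizer $K$.
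\end{lemma}
\begin{proof}
Since $|K|<|L|<|X|$, we have $K\not\le L$, and so $K\cap L=K^+$. The edge $\{L,Lx\}$ is fixed by $K$ but not by $X$. Hence its stabilizer is $K$, and the stabilizer of the corresponding arc is $K^+$.
\end{proof}

\subsection{Three constructions}\label{constructions}
We begin with powers.

\begin{lemma}\label{power}
Let $\Sigma$ be a bipartite $H$-edge-primitive graph of valency $m\ge3$, other than $\K_{m,m}$. Let $H^+$ be the subgroup of $H$ fixing both halves, $e=\{u,v\}$ an edge, and $h\in H_e\setminus H_{uv}$. For $k\ge1$ put
\[G=\langle H^+\wr\Sy_k,\,(h,\ldots,h)\rangle\le H\wr\Sy_k.\]
Then $\Sigma^k$ is $G$-edge-primitive and not complete bipartite, and $\soc(G)=\soc(H)^k$. A vertex-stabilizer induces $H_v^{\Sigma(v)}\wr\Sy_k$, in product action, on the neighborhood.
\end{lemma}
\begin{proof}
Let $N=\soc(H)$. By Lemma \ref{normal}, $N$ is a perfect minimal normal subgroup of $H$ with $\Ce_H(N)=1$; in particular $N\le H^+$. Also $H_{uv}\ne1$, for otherwise the maximal subgroup $H_e$ would be a Sylow $2$-subgroup of order $2$.

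The edges of $\Sigma^k$ correspond to the $k$-tuples of edges of $\Sigma$, so the minimal normal subgroup $N^k$ of $G$ is edge-transitive. Let $(N_e)^k<X\le N^k$, with $X$ normalized by the stabilizer of $(e,\ldots,e)$. This stabilizer contains $H_{uv}\wr\Sy_k$ and $(h,\ldots,h)$. So the $k$ projections of $X$ are equal and $H_e$-invariant, and by Lemma \ref{criterion} they equal $N$. Taking commutators with $H_{uv}\times1\times\cdots\times1$, we find that $X$ contains $[N,H_{uv}]\times1\times\cdots\times1$. The group $[N,H_{uv}]$ is nontrivial and normal in $NH_e=H$, so it is $N$. Hence $X=N^k$, and $G$ is edge-primitive by Lemma \ref{criterion}. Clearly $\Sigma^k$ is not complete bipartite, so $\soc(G)=N^k$ by Lemma \ref{normal}. Finally, the stabilizer of $(v,\ldots,v)$ is $H_v\wr\Sy_k$.
\end{proof}

Next let $\Lambda$ be a connected bipartite graph with edge set $I$. Identifying each vertex with the set of edges through it, we regard the halves of $\Lambda$ as partitions $\cX$ and $\cY$ of $I$. With $M=T^I$, define
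\[\Diag(T,\Lambda)=\Bi(M,M(\cY),M(\cX)).\]

\begin{lemma}\label{diagonal}
Let $\Lambda$ be a bipartite $K$-edge-primitive graph of order $2n$ and valency $b\ge3$, and let $G=T^I{:}K$ be the wreath product. Then $\Diag(T,\Lambda)$ is $G$-edge-primitive of valency $|T|^{n-1}$, and is not complete bipartite.
\end{lemma}
\begin{proof}
Since $K$ preserves $\{\cX,\cY\}$, the group $G$ acts on the graph, $M$ by right multiplication and $K$ by conjugation. As $\Lambda$ is connected, $D=M(\cX)\cap M(\cY)$ is the group of constant functions. So the valency is $|T|^{n-1}$, and $D\times K$ is an edge-stabilizer. It is core-free, as $M$ is the only minimal normal subgroup of $G$. It is maximal by Lemmas \ref{criterion} and \ref{partitions}, as $K$ is primitive on $I$. Finally, $|M(\cY)M(\cX)|=|T|^{2n-1}<|T|^{nb}=|M|$.
\end{proof}

For the third construction, let $G$ be a group with a core-free maximal subgroup $P$ and a minimal normal subgroup $M=T_1\times\cdots\times T_k\cong T^k$ such that $M\cap P=1$. Suppose that we are given
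\begin{enumerate}
\item[(a)] a subgroup $P^+$ of index $2$ in $P$ which is transitive on $\{T_1,\ldots,T_k\}$;
\item[(b)] a subgroup $S$ of $P^+$ containing $Q^+:=\N_{P^+}(T_1)$, with $|S:Q^+|\ge3$;
\item[(c)] a homomorphism $\psi:S\to\Aut(T_1)$ extending the conjugation action of $Q^+$ on $T_1$.
\end{enumerate}
Put $a=|P^+:S|$, so that $k=a|S:Q^+|$, and
\[M_\psi=\{y\in M\mid \pi_1(y^{gs})=\pi_1(y^g)^{\psi(s)}\mbox{ for all }g\in P^+,\ s\in S\}.\]
This is a $P^+$-invariant subgroup of $M$. The {\em twisted graphs} of $G$ are the graphs $\Cos(G,L,P)$ with $L=M_\psi P^+$ or $L=\N_G(M_\psi)$.

\begin{lemma}\label{twisted}
We have $M_\psi\cong T^a$ and $|\N_G(M_\psi):M_\psi P^+|\le2$. A twisted graph of $G$ is $G$-edge-primitive of valency $|T|^a$ or $2|T|^a$, it is not complete bipartite, and $G$ has type {\rm TW} on its edges.
\end{lemma}
\begin{proof}
For $y\in M$ define $f_y:P^+\to T_1$ by $f_y(g)=\pi_1(y^g)$. By (a), $y\mapsto f_y$ embeds $M$ in the group of functions $f$ with $f(gq)=f(g)^q$ for all $g\in P^+$ and $q\in Q^+$. This group has order $|T|^k$, so the embedding is onto. By (c), $M_\psi$ corresponds to the group of all functions with $f(gs)=f(g)^{\psi(s)}$ for $g\in P^+$ and $s\in S$. Such a function may be prescribed freely on a left transversal of $S$. Hence $M_\psi\cong T^a$ and $\pi_1(M_\psi)=T_1$. By (a), $M_\psi$ is subdirect, and so self-normalizing in $M$. Thus $\N_G(M_\psi)\cap MP^+=M_\psi P^+$, where $|G:MP^+|=2$.

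Now Lemma \ref{coset} gives the edge-primitivity and the valency $d$. The number of edges is $|T|^k\ge|T|^{3a}>d^2$, so the graph is not complete bipartite. Then $M=\soc(G)$ by Lemma \ref{normal}, and $M$ is regular on the edges.
\end{proof}

\vskip 20pt

\section{The proof of Theorem \ref{structure}}\label{proof-1}

Throughout this section and the next, $\Ga=(V,E)$ is a $G$-edge-primitive $d$-regular graph with $d\ge3$ and $\Ga\not\cong\K_{d,d}$, and $e=\{u,v\}$ is an edge. By Lemma \ref{normal}, $M=\soc(G)=T_1\times\cdots\times T_k\cong T^k$ is minimal normal and $\Ce_G(M)=1$. If $k=1$ then $G$ is almost simple, so we assume that $k\ge2$. Since $G=MG_e$, the group $G_e$ is transitive on the $T_i$. We shall often use the following consequence of Lemma \ref{normal}:
\begin{equation}\label{basic}
M_{uv}<M_v<M\quad\mbox{and}\quad M\ne M_uM_v.
\end{equation}

The first two lemmas hold for all three types in Theorem \ref{ONS}.

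\begin{lemma}\label{transitive}
$G_{uv}$ is transitive on $\{T_1,\ldots,T_k\}$.
\end{lemma}
\begin{proof}
Suppose not. Then $M=M_1\times M_2$, where $G_{uv}$ is transitive on the simple factors of each $M_j$, and every $x\in G_e\setminus G_{uv}$ interchanges $M_1$ and $M_2$. In particular $M_e=M_{uv}$. Fix such an $x$, and let $p_j:M\to M_j$ be the projections. Lemma \ref{criterion}, applied to the $G_e$-invariant group $X\times X^x$, gives:
\begin{enumerate}
\item[($*$)] if $X$ is $G_{uv}$-invariant and $p_j(M_e)\le X<M_j$, then $M_e=X\times X^x$.
\end{enumerate}
Moreover $M_j\not\le M_v$ for $j=1,2$, since otherwise $M_j^x\le M_u$ and $M=M_uM_v$.

Put $Z_j=p_j(M_v)$, and suppose that $Z_1\ne M_1$. By ($*$), $Z_1\le M_e\le M_v$, so $M_v=Z_1\times Z_2$. Then $Z_2\ne M_2$, and ($*$) gives $Z_2\le M_e$. Thus $M_v=M_{uv}$, contrary to \eqref{basic}. Hence $Z_1=M_1$, and similarly $Z_2=M_2$.

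It follows that $M_v\cap M_j$ is a proper normal $G_{uv}$-invariant subgroup of $M_j$, and so is trivial. Hence $|M_v|=|M_1|$. As $|M_e|<|M_v|$, we may apply ($*$) to $X=p_1(M_e)$. This gives $M_e=X\times X^x$ and $X\le M_v\cap M_1=1$. Therefore $M_{uv}=1$ and $|M_uM_v|=|M_1|^2=|M|$, contrary to \eqref{basic}.
\end{proof}

\begin{lemma}\label{no-flip}
$M_e=M_{uv}$. Consequently $|G:MG_{uv}|=2$ and $M=\langle M_u,M_v\rangle$.
\end{lemma}
\begin{proof}
Suppose that $|M_e:M_{uv}|=2$. Then $M_e$ is not perfect, so $G$ has type PA and $M_e=R_1\times\cdots\times R_k$. Some $R_i$ is not contained in $G_{uv}$. Conjugating by $G_e$, we find $r\in R_2$ interchanging $u$ and $v$. Thus $M$ is arc-transitive, and $M=\langle M_v,r\rangle$ by connectedness. The group $(T_1)_v$ is normalized by $M_v$ and centralized by $r$, so it is normal in $M$. Since $M$ is transitive on $V$, we get $(T_1)_v=1$. But then $|R_1|\le2$, contrary to Lemma \ref{PA-group}.

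Thus $M_e=M_{uv}$, and $|G:MG_{uv}|=|G_e:M_eG_{uv}|=2$. The group $\langle M_u,M_v\rangle$ is $G_e$-invariant and properly contains $M_e$, so it equals $M$ by Lemma \ref{criterion}.
\end{proof}

We now take the types in turn.

\begin{lemma}\label{case-PA}
If $G$ has type {\rm PA} on $E$, then Theorem \ref{structure}\,{\rm(1)} holds.
\end{lemma}
\begin{proof}
Write $M_{uv}=M_e=R_1\times\cdots\times R_k$, and put
\[A_i=(T_i)_v,\quad B_i=(T_i)_u,\quad A=A_1\times\cdots\times A_k,\quad B=B_1\times\cdots\times B_k.\]
Then $A\unlhd G_v$ and $A_i\cap B_i=R_i$. By Lemma \ref{transitive}, $G_{uv}$ permutes the triples $(T_i,A_i,B_i)$ transitively. So $m=|A_i:R_i|$ does not depend on $i$, and
\[\Bi(M,A,B)\cong\Sigma^k,\quad\mbox{where }\Sigma=\Bi(T_1,A_1,B_1).\]
By \eqref{basic}, $T_1\ne A_1B_1$, so $\Sigma$ is not complete bipartite. Note that $\pi_i(M_v)$ normalizes $A_i$. If $m=1$, then $\pi_i(M_v)\le\N_{T_i}(R_i)=R_i$ for all $i$, contrary to \eqref{basic}. Also $m\ne2$, as $R_i$ is self-normalizing. Hence $m\ge3$.

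Let $Q=\N_{G_e}(T_1)$, let $K$ and $K^+$ be the images of $Q$ and $Q\cap G_{uv}$ in $\Aut(T_1)$, and let $H=T_1K\le\Aut(T_1)$. The group $K\cap T_1$ contains and normalizes $R_1$, so it equals $R_1$. By Lemmas \ref{criterion} and \ref{PA-group}, $K$ is a core-free maximal subgroup of $H$. By Lemma \ref{transitive}, $Q\not\le G_{uv}$. The elements of $Q\setminus G_{uv}$ interchange the distinct groups $A_1$ and $B_1$, while $K^+$ normalizes both. Thus $|K:K^+|=2$. Since $R_1\le K^+$, we have
\[|A_1K^+:K^+|=m,\qquad A_1K^+\cap T_1=A_1<T_1,\qquad |H:T_1K^+|=2.\]
By Lemma \ref{coset}, $\Cos(H,A_1K^+,K)$ is $H$-edge-primitive of valency $m$. On this graph $T_1$ is edge-transitive with two orbits on vertices, and $A_1,B_1$ are the stabilizers of two adjacent vertices. So the graph is isomorphic to $\Sigma$.

In the same way, Lemma \ref{no-flip} gives
\[|AG_{uv}:G_{uv}|=m^k,\qquad AG_{uv}\cap M=A<M,\qquad|G:MG_{uv}|=2,\]
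and so $\widetilde\Ga=\Cos(G,AG_{uv},G_e)$ is isomorphic to $\Bi(M,A,B)\cong\Sigma^k$. The map $AG_{uv}g\mapsto v^g$ is a $G$-equivariant homomorphism $\widetilde\Ga\to\Ga$. It is bijective on edges, because both graphs have edge-stabilizer $G_e$. Thus $\Sigma^k$ is a $G$-spread of $\Ga$, and $d=m^k|G_v:AG_{uv}|$. In particular,
\begin{equation}\label{iso}
\mbox{if $A$ is transitive on $\Ga(v)$, then $\Ga\cong\Sigma^k$.}
\end{equation}
Finally, $R_1$ is not normal in $A_1$, so $R_1$ fixes $u$ and moves some vertex of $u^{A_1}$. Hence the normal subgroup $A^{\Ga(v)}$ of $G_v^{\Ga(v)}$ is not semiregular. If $G_v^{\Ga(v)}$ is semiprimitive, then \eqref{iso} applies.
\end{proof}

\begin{lemma}\label{case-D}
If $G$ has type {\rm SD} or {\rm CD} on $E$, then Theorem \ref{structure}\,{\rm(2)} holds.
\end{lemma}
\begin{proof}
By Scott's lemma, we may identify $M$ with $T^I$ so that $M_e=M(\cC)$ for a $G_e$-invariant partition $\cC=\{I_1,\ldots,I_\ell\}$ of $I$. An element $g\in G_e$ acts on $M$ by
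\begin{equation}\label{action}
f^g(i^g)=f(i)^{\gamma_i}\qquad(f\in M,\ i\in I)
\end{equation}
for some $\gamma_i\in\Aut(T)$. Since $g$ normalizes $M(\cC)$, the automorphism $\gamma_i$ depends only on $g$ and the class of $\cC$ containing $i$. So $M(\cP)^g=M(\cP^g)$ whenever $\cP$ refines $\cC$.

By Lemmas \ref{partitions} and \ref{no-flip}, $M_u=M(\cX)$ and $M_v=M(\cY)$ for refinements $\cX,\cY$ of $\cC$. These are preserved by $G_{uv}$ and interchanged by $G_e\setminus G_{uv}$. By Lemma \ref{transitive}, all their classes have the same size $b$, and $b\ge2$ as $M_v\ne M$. Since $M=\langle M_u,M_v\rangle$, a class of $\cX$ and a class of $\cY$ share at most one point. So $\cX$ and $\cY$ are the halves of a simple $b$-regular bipartite graph with edge set $I$, on which $G_e$ acts. Since $M_u\cap M_v=M(\cC)$, its components have edge sets $I_1,\ldots,I_\ell$. The group $G_{uv}$ permutes the components transitively and preserves the halves.

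Let $\Lambda$ be the component with edge set $I_1$, and let $2n$ be its order. The stabilizer of $I_1$ in $G_e$ is primitive on $I_1$. Indeed, the $G_e$-images of a nontrivial block would form a partition $\cP$ with $M(\cP)$ a $G_e$-invariant subgroup strictly between $M_e$ and $M$. Thus $\Lambda$ is edge-primitive. An even cycle is not edge-primitive, since its two perfect matchings are blocks. So $b\ge3$.

As $\cX\ne\cY$, the groups $M_u$ and $M_v$ are not conjugate in $M$, and so $u\notin v^M$. Hence $\Ga\cong\Bi(M,M(\cY),M(\cX))$. Splitting $M$ as $T^{I_1}\times\cdots\times T^{I_\ell}$, we obtain $\Ga\cong\Diag(T,\Lambda)^\ell$. The values of $k$ and $d$ follow.
\end{proof}

\begin{lemma}\label{case-TW}
If $G$ has type {\rm TW} on $E$, then Theorem \ref{structure}\,{\rm(3)} holds, $M_v\cong T^a$ and $k\le a^2|\Aut(T)|$.
\end{lemma}
\begin{proof}
Put $P=G_e$, $P^+=G_{uv}$ and $Q^+=\N_{P^+}(T_1)$. Condition (a) holds by Lemma \ref{transitive}. Since $|\N_P(T_1):Q^+|\le2$, Theorem \ref{ONS} shows that $Q^+$ induces all inner automorphisms of $T_1$. So $\pi_1(M_v)\unlhd T_1$. As $M_v\ne1$ and $P^+$ is transitive on the factors, $M_v$ is subdirect. Write $M_v=D_1\times\cdots\times D_a$ as a product of strips, with $1$ in the support of $D_1$.

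Let $S=\N_{P^+}(D_1)$. Then $Q^+\le S$, $|P^+:S|=a$ and $|S:Q^+|=k/a$. Since $M_{uv}=1$, we have $|T|^{2a}=|M_uM_v|<|M|$ by \eqref{basic}. So $k/a\ge3$, which is (b). Transport the action of $S$ on $D_1$ along the isomorphism $\pi_1:D_1\to T_1$. This gives $\psi:S\to\Aut(T_1)$ with $\pi_1(y^s)=\pi_1(y)^{\psi(s)}$ for all $y\in M_v$ and $s\in S$. Then (c) holds and $M_v\le M_\psi$. By Lemma \ref{twisted}, $M_v=M_\psi$. Now $M_\psi P^+\le G_v\le\N_G(M_\psi)$, so $G_v$ is one of these two groups, again by Lemma \ref{twisted}. Hence $\Ga\cong\Cos(G,G_v,P)$ is a twisted graph.

To bound $k$, attach to each $i\in I$ a triple $(C,D,\theta)$. Here $C$ and $D$ are the strips in the decompositions of $M_u$ and $M_v$ whose supports contain $i$, and $\theta:C\to D$ is the isomorphism with $\pi_i(\theta(c))=\pi_i(c)$ for $c\in C$. There are at most $a^2|\Aut(T)|$ triples. Suppose that $i\ne j$ have the same triple, and let $\gamma:T_i\to T_j$ be the isomorphism with $\pi_j=\gamma\circ\pi_i$ on $D$. Using $\theta$, we see that $\pi_j=\gamma\circ\pi_i$ on $C$ as well. This equation then holds on $M_u$ and on $M_v$, hence on $M$ by Lemma \ref{no-flip}, which is absurd.
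\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The first assertion follows from Theorem \ref{ONS} and Lemmas \ref{normal}, \ref{case-PA}, \ref{case-D} and \ref{case-TW}. The converse follows from Lemmas \ref{power}, \ref{diagonal} and \ref{twisted}, together with Lemma \ref{normal}\,(3). Examples of each case are given in Section \ref{examples}.
\end{proof}

\vskip 20pt

\section{The proofs of Theorem \ref{orbits} and Corollary \ref{criteria}}

The diagonal case needs a counting lemma. Let $Y$ be a set and $f:Y\to T$ a function. The {\em pattern} of $f$ is the isomorphism class of the labeled complete graph on $Y$ in which $\{y,z\}$ is labeled by the order of $f(y)^{-1}f(z)$.

\begin{lemma}\label{patterns}
If $|Y|=n\ge3$, then the nonconstant functions $Y\to T$ have more than $n^2$ patterns.
\end{lemma}
\begin{proof}
A {\em triangle} will mean the multiset of the orders of $g$, $h$ and $g^{-1}h$, where $g,h$ are distinct nonidentity elements of $T$. Call it {\em equilateral} if its three entries are equal. Fix three prime divisors of $|T|$. For each of these primes $p$, let $X_p$ be the set of elements of order $p$; it generates $T$.

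The triangle $\{p,p,p\}$ occurs: take $h=g^2$ for odd $p$, and use $\mathbb{Z}_2^2\le T$ for $p=2$. Since $X_p\cup\{1\}$ is not a subgroup, there is also a triangle $\{p,p,s_p\}$ with $s_p\ne p$. Suppose that the three triangles $\{p,p,s_p\}$ are the only non-equilateral ones. Each pair of our primes lies in some triangle, and therefore in exactly one. So there are two of these primes $p,q$ such that $\{p,p,q\}$ is the only triangle containing both. Then $X_pX_q\subseteq X_p$, and so $X_p=X_p\langle X_q\rangle=T$, which is false. Thus there are at least three equilateral and four non-equilateral triangles.

The pattern of $f$ records the sizes of the fibers of $f$, through the label $1$, and the labels between fibers. Functions with two values therefore give at least $3\lfloor n/2\rfloor$ patterns. Now consider functions with three values. Each equilateral triangle gives at least $\lfloor(n-1)/2\rfloor$ patterns, using fibers of sizes $1$, $j$ and $n-1-j$. In a non-equilateral triangle, choose an entry occurring once. The pattern determines the unordered pair of sizes $i,j$ of the fibers joined by this label, and all $i,j\ge1$ with $i+j\le n-1$ occur. There are $\lfloor(n-1)^2/4\rfloor$ such pairs. In total we have at least
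\[3(n-1)+4\lfloor(n-1)^2/4\rfloor\]
patterns. This number is $n^2+n-2$ for odd $n$ and $n^2+n-3$ for even $n$, so it exceeds $n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
We may assume that $k\ge2$. As $G$ is arc-transitive, $t$ is the number of $G_{uv}$-orbits on $\Ga(v)\setminus\{u\}$. Note that $(u^y)^g=u^{y^g}$ for $y\in M_v$ and $g\in G_{uv}$. For each type we keep the notation of Section \ref{proof-1}.

Let $G$ have type PA. For $y=y_1\cdots y_k\in A$ with $y_i\in A_i$, define the {\em weight} of $u^y$ to be the number of $i$ with $y_i\notin R_i$. This is well defined, since $A_u=R_1\times\cdots\times R_k$. The set $u^A$ and the weight are $G_{uv}$-invariant, and each of the weights $1,\ldots,k$ occurs. So $t\ge k$. Suppose that $t=k$. Then $\Ga(v)=u^A$, so $\Ga\cong\Sigma^k$ by \eqref{iso}. Also $G_{uv}$ is transitive on the vertices of weight $1$. An element of $G_{uv}$ taking one vertex of $u^{A_1}\setminus\{u\}$ to another must normalize $T_1$. Hence $K^+$ is transitive on the nontrivial cosets of $R_1$ in $A_1$, that is, $\Sigma$ is $(H,2)$-arc-transitive.

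Let $G$ have type SD or CD. Regard $f\in M_v=M(\cY)$ as a function on $\cY$. Its restrictions to the $\ell$ components are functions on sets of size $n\ge b\ge3$. Attach to $u^f$ the multiset of their $\ell$ patterns. This depends only on the coset $M(\cC)f$, and so only on the vertex $u^f$. By \eqref{action} it is $G_{uv}$-invariant. For $1\le j\le\ell$, we may let $j$ of the restrictions share any given pattern of a nonconstant function, and let the others be constant. By Lemma \ref{patterns}, $t>\ell n^2\ge\ell nb=k$. This proves (1).

Let $G$ have type TW. Then $M_v=D_1\times\cdots\times D_a$ is regular on $u^{M_v}$, so $t$ is at least the number of $G_{uv}$-orbits on $M_v\setminus\{1\}$ under conjugation. The order of an element and its number of nontrivial components in the $D_j$ are invariant. Using elements of three different prime orders, we get $t\ge3a\ge3$. By Lemma \ref{case-TW}, $9k\le9a^2|\Aut(T)|\le t^2|\Aut(T)|$.
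\end{proof}

\begin{proof}[Proof of Corollary \ref{criteria}]
We assume that $k\ge2$ and show that each of the four hypotheses fails. Put $F=G_v^{\Ga(v)}$.

(1) Every nontrivial subnormal subgroup of an almost simple group contains the socle. So it suffices to find two subnormal subgroups of $G_v$ which centralize each other and both move $u$. For type PA, take $A_1$ and $A_2$. For the other types, $M_v$ is a product of strips. These are permuted transitively by $G_{uv}$, so each moves $u$ by \eqref{basic}. If there are at least two strips, we are done. Otherwise $G$ has type TW and $a=1$. Let $1\ne y\in M_v$. Since $\psi(Q^+)\ge\Inn(T_1)$, some $g\in G_{uv}$ acts on $M_v$ as $y$ does. Then $g^{-1}y$ centralizes $M_v$ and moves $u$, so we may take $M_v$ and $\Ce_{G_v}(M_v)$.

(2) Let $F$ be affine primitive with socle $W$. Then $W=\Ce_F(W)$, and $W$ lies in every nontrivial normal subgroup of $F$. So $M_v^{\Ga(v)}$ is not a product of nonabelian simple groups, and $G$ has type PA. As $A$ is transitive on $\Ga(v)$ with $A_u=R_1\times\cdots\times R_k$, the group $A^{\Ga(v)}$ is the direct product of the nontrivial groups $F_i=A_i^{\Ga(v)}$. It contains $W$, so $W_i:=W\cap F_i\ge[W,F_i]$. If $W_i=1$, then $F_i\le\Ce_F(W)=W$ and $F_i=1$, which is false. Thus $W_1\times\cdots\times W_k$ is a nontrivial normal subgroup of $F$, and equals $W$. Since $F_u$ permutes the $W_i$, it is an imprimitive linear group.

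(3) Let $F$ be semiprimitive. In cases (1) and (2) of Theorem \ref{structure}, $d$ is a proper power. In case (3), $M_vG_{uv}$ has index at most $2$ in $G_v$. The normal subgroup it induces in $F$ is not semiregular, since $G_{uv}$ does not centralize $M_v$. So it is transitive, and $d=|T|^a$.

(4) By Theorem \ref{structure}, either $d$ is divisible by $m^2$ for some $m\ge3$, or $d\in\{|T|,2|T|\}$. In particular $d$ is not square-free, as $4$ divides $|T|$.
\end{proof}

\vskip 20pt

\section{Examples}\label{examples}

We first show that Theorem \ref{orbits}\,(1) is sharp for every $k$.

\begin{example}\label{plane}
Let $\Sigma$ be the incidence graph of the Desarguesian projective plane of order $q$, and let $H=\Aut(\PSL(3,q))$. Then $\Sigma$ is $H$-edge-primitive, see \cite[Example 2.2]{GL}, and $H_v^{\Sigma(v)}=\mathrm{P\Gamma L}(2,q)$ is $2$-transitive. Let $\Ga=\Sigma^k$ and let $G$ be as in Lemma \ref{power}. Then $\soc(G)=\PSL(3,q)^k$, and $\mathrm{P\Gamma L}(2,q)\wr\Sy_k$ has rank $k+1$. So $t=k$.

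For $q=2$ the valency is $3^k$, and $G=\Aut\Ga$. Indeed, two $k$-tuples of points that agree in exactly $j$ places have $3^j$ common neighbors. So the subgroup of $\Aut\Ga$ fixing both halves, which is faithful on the tuples of points, preserves the Hamming distance and lies in $\Sy_7\wr\Sy_k$. It also permutes the products of $k$ lines, and so it equals $\PSL(3,2)\wr\Sy_k$.
\end{example}

The last assertion of Theorem \ref{structure}\,(1) does need a hypothesis on $G_v^{\Ga(v)}$.

\begin{example}\label{M12}
Let $T=\mathrm{M}_{12}$ and $H=T.2$. By \cite[Example 2.7]{GL}, $H$ has maximal subgroups $K\cong\Sy_5$ and $J\cong\PGL(2,11)$ with $K\cap J=K\cap T\cong\Al_5$ and $J\cap T\cong\PSL(2,11)$. Apply Lemma \ref{power} to the bipartite graph $\Sigma=\Cos(H,J\cap T,K)$ of valency $11$, with $k\ge2$. Let $G_e$ be the resulting edge-stabilizer, take $g\in J\setminus T$, and put $L=\langle(J\cap T)\wr\Sy_k,(g,\ldots,g)\rangle$. By Lemma \ref{coset}, $\Cos(G,L,G_e)$ is $G$-edge-primitive, with $G$ of type PA. Its valency $2\cdot11^k$ is not a proper power.
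\end{example}

We now show that twisted graphs exist for every $T$.

\begin{example}\label{TW1}
Let $T\le X\unlhd\Aut(T)$, let $M=T^X$ be the group of functions $X\to T$, and put
\[P^+=\{(\alpha,\beta)\in\Aut(T)\times\Aut(T)\mid\alpha\beta^{-1}\in X\},\qquad P=P^+{:}\langle\sigma\rangle,\]
where the involution $\sigma$ interchanges the two coordinates. The formulas
\[f^{(\alpha,\beta)}(x)=f(\alpha x\beta^{-1})^\beta,\qquad f^\sigma(x)=f(x^{-1})^x\]
define an action of $P$ on $M$ by automorphisms. Indeed, the first defines an action of $P^+$, the second has square $1$, and both $f^{\sigma(\alpha,\beta)}$ and $f^{(\beta,\alpha)\sigma}$ send $x$ to $f(\beta x^{-1}\alpha^{-1})^{\alpha x}$. Let $C\cong T$ be the group of constant functions. Then $C^\sigma\ne C$ consists of the functions $x\mapsto z^x$ with $z\in T$, and $(\alpha,\beta)$ acts as $\beta$ on $C$ and as $\alpha$ on $C^\sigma$. So $P$ is faithful on $M$, and hence core-free in $G=M{:}P$. The group $P^+$ is transitive on the $|X|$ simple factors of $M$. If $T_1$ is the factor at $1\in X$, then $Q^+=\{(\alpha,\alpha)\mid\alpha\in\Aut(T)\}$, and $(\alpha,\alpha)$ acts on $T_1$ as $\alpha$.

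We claim that $P$ is maximal in $G$. Let $1\ne Y\le M$ be $P$-invariant. Then $\pi_1(Y)$ is nontrivial and $Q^+$-invariant, so $Y$ is subdirect. Let $D$ be the strip in the decomposition of $Y$ whose support contains $1$. This support is a block for $X\times X$ acting on $X$, and so is a normal subgroup of $X$. Suppose that it is nontrivial. Then it contains $T$, so $T\times T$ and $\sigma$ normalize $D$. The elements of $T\times T$ inducing inner automorphisms of $D$ form a normal subgroup. This contains the diagonal, which induces all of $\Inn(D)$, and so it is $T\times T$. Hence $\Ce_{T\times T}(D)$ is one of the two direct factors. This is impossible, since $\sigma$ normalizes $\Ce_{T\times T}(D)$ and interchanges the factors. Thus $D=T_1$ and $Y=M$, and the claim follows from Lemma \ref{criterion}.

Conditions (a)--(c) hold with $S=P^+$ and $\psi(\alpha,\beta)=\beta$, and then $M_\psi=C$. By Lemma \ref{twisted},
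\[\Ga=\Cos(G,CP^+,P)\]
is a $G$-edge-primitive graph of valency $|T|$ with $|T|^{|X|}$ edges, on which $\soc(G)=M$ acts regularly. Here $G_v^{\Ga(v)}$ is the holomorph $T{:}\Aut(T)$, so $t$ is the number of $\Aut(T)$-orbits on $T\setminus\{1\}$.

Take $T=\Al_5$. Then $d=60$, $t=3$, and $k=60$ or $120$ according as $X=\Al_5$ or $\Sy_5$. So type TW must be excluded from Theorem \ref{orbits}\,(1), and for $X=\Sy_5$ both inequalities in Theorem \ref{orbits}\,(2) are equalities. The same is true with $\Aut\Ga$ in place of $G$. For $\Aut\Ga$ is not almost simple, so $d=60$ forces it into case (3) of Theorem \ref{structure}, with $T=\Al_5$ and the same $k$. By Theorem \ref{orbits}, it still has three orbits on $2$-arcs.

Finally, let $X=T$ with $T$ arbitrary, and let $\iota\in M$ be the identity map of $T$. Then $C^\sigma=C^\iota$, so $\sigma\iota^{-1}\in\N_G(C)\setminus MP^+$. Hence the twisted graph $\Cos(G,\N_G(C),P)$ has valency $2|T|$, and $M$ is transitive on its vertices with stabilizer $C$. Since $T\times T$ is primitive on $X$, the group $G$ is primitive of type SD on the vertices, while it has type TW on the edges. This combination is excluded by \cite[Theorem 1.2]{GL}. The graph has edges $\{Cy,C\iota y\}$ for $y\in M$, so it is the underlying graph of the digraph $\Ga(T)$ that Giudici and Xia \cite[Construction 3.1]{GX} introduced in their study of $2$-arc-transitive digraphs.
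\end{example}

\begin{example}\label{TW2}
Let $P=\Sy_8$, $P^+=\Al_8$, $Q=\PGL(2,7)<P$ and $T=Q^+=\PSL(2,7)$. Then $Q$ is maximal of index $120$ in $P$, and $Q^+$ lies in a maximal subgroup $S=\mathbb{Z}_2^3{:}Q^+$ of index $15$ in $P^+$, see \cite{Atlas}. Let $G=M{:}P$, with $M\cong T^{120}$, be the twisted wreath product defined by the conjugation action of $Q$ on $T$. A nontrivial $P$-invariant subgroup of $M$ is subdirect. As $P$ is primitive on the factors, this subgroup is $M$ or a single strip. The latter would give a nontrivial homomorphism $\Al_8\to\Aut(T)$, which does not exist. So $P$ is maximal in $G$, and it is core-free.

Let $\psi$ be the projection of $S$ onto $Q^+=\Inn(T)$. The twisted graph $\Ga=\Cos(G,M_\psi P^+,P)$ has valency $168^{15}$. The argument just given, applied to $M_\psi$ and $P^+$, shows that $G_v^{\Ga(v)}=T^{15}{:}\Al_8$ is primitive. It has type TW, since $\Al_8$ is faithful on the $15$ factors.
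\end{example}

Together, these examples show that Corollary \ref{criteria}\,(1) has no analogue for any other O'Nan-Scott type.

\begin{corollary}\label{types}
For each O'Nan-Scott type other than {\rm AS}, there is a $G$-edge-primitive graph $\Ga$ of valency at least $3$, not complete bipartite, such that $G_v^{\Ga(v)}$ is primitive of that type and neither $G$ nor $\Aut\Ga$ is almost simple.
\end{corollary}
\begin{proof}
Example \ref{plane} with $k=2$ gives $G_v^{\Ga(v)}=\Sy_3\wr\Sy_2$, of type HA, for $q=2$, and $\Sy_5\wr\Sy_2$, of type PA, for $q=4$. Lemma \ref{diagonal} with $\Lambda=\K_{3,3}$ and $K=\Sy_3\wr\Sy_2$ gives $T\wr\Sy_3$ of degree $|T|^2$, of type SD. Examples \ref{TW1} and \ref{TW2} give types HS and TW. The graphs of types SD and HS just named are bipartite, and by Lemma \ref{power} their squares give types CD and HC. The assertion on $\Aut\Ga$ is Lemma \ref{normal}\,(3).
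\end{proof}

\end{document}
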